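\documentclass[11pt]{amsart}
\usepackage{hyperref,amsmath,a4wide,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\title{Computing pair components of pre-cubical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Raussen proved that a finite pre-cubical set has finitely many pair components, by showing that they are unions of order components. We investigate how far this upper bound can be turned into a computation.

For every finite pre-cubical set, with or without loops, we characterize the path space preserving flows that respect the open cubes. This replaces order components by the coarsest decomposition that such flows can give. For a Euclidean complex we determine the future and past pair component categories exactly. They are computable when path spaces are compared by path components or by homology.

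In contrast, neutral pair components of Euclidean complexes cannot be computed for any notion of equivalence, not even for bijection on path components. With directed loops, the same holds for future and past components, already in dimension two.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Homotopy flows and pair components}\label{ss:def}
Throughout, $X$ is a finite pre-cubical set, identified with its geometric realization. Each point is uniquely of the form $[c;x]$ with $x\in(0,1)^{\dim c}$. We write $P(x,y)$, or $P_X(x,y)$, for the space of d-paths from $x$ to $y$; it is homotopy equivalent to the trace space \cite{R09}. If it is non-empty, the pair $(x,y)$ is \emph{reachable} and we write $x\preceq y$.

Path spaces are compared by an equivalence system $\mc F$ in the sense of \cite{Z18}. We only use that $\mc F$ contains the weak homotopy equivalences, is homotopy invariant, has the 2-out-of-3 property, and consists of $\pi_0$-bijections. The main examples are $\mc F_\infty$ (weak homotopy equivalences), $\mc F_0$ ($\pi_0$-bijections) and $\mc H_{A,k}$ (isomorphisms on $H_n(-;A)$ for $n\le k\le\infty$). We call $\mc F$ \emph{decidable} if membership is decidable for simplicial maps between finite complexes. This holds for $\mc F_0$, and for $\mc H_{A,k}$ with $A\ne0$ finitely generated.

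We recall the definitions of \cite{R}. A \emph{neutral flow} is a homotopy of d-maps $H_t:X\to X$ with $H_0=id$. It is a \emph{future flow} if all flow lines $t\mapsto H_t(x)$ are d-paths, and a \emph{past flow} if all their reverses are. These flavours are denoted $\alpha=0,+,-$. A flow is \emph{$\mc F$-psp} (path space preserving) if every $H_t$ induces $\mc F$-equivalences on all non-empty path spaces. The end maps of such flows are called \emph{inessential}, and they form a monoid.

The \emph{$\alpha\mc F$-components} are the classes of reachable pairs under the equivalence relation generated by $(x,y)\sim(fx,fy)$ for inessential $f$. They are the objects of the \emph{pair component category} $\vec\pi_0(X;\alpha,\mc F)_*^*$. This is a quotient of the extension category $E\vec\pi_1(X)$ of the fundamental category: an extension is identified with its images under inessential maps, and the extensions along the two flow lines of a pair are identified with each other. We do not treat the total flavour of \cite{R}.

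Reversing the direction exchanges $\alpha=+$ and $\alpha=-$, so we leave past versions implicit in the proofs. If a future flow has end map $f$ and flow lines $\eta_x$, then
\begin{equation}\label{eq:flow}
\gamma\mapsto\gamma*\eta_y\quad\text{and}\quad\gamma\mapsto\eta_x*f\gamma\quad\text{are homotopic maps }P(x,y)\to P(x,fy).
\end{equation}

\subsection{A motivating example}\label{ss:Dubut}
Dubut's complex (\cite{Dubut}, \cite[Section 1.2]{R}) contains two squares $A$ and $C$. One strip joins the right edge of $A$ to the left edge of $C$, and another joins the top of $A$ to the bottom of $C$. A point $x$ in the interior of $A$ reaches a point $y$ in the interior of $C$ unless $x_1>y_1$ and $x_2>y_2$.

Order components record the relative order of all four coordinates, and they cut the set of these reachable pairs into $62$ pieces. Yet comparisons between a horizontal and a vertical coordinate are irrelevant, and $8$ pieces suffice. Which comparisons are needed in general? And which further identifications come from flows that move points from one cube to another?

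\subsection{Previous work}
Components of the fundamental category go back to \cite{FGHR,GH}. Future versions, and their relation to reflective subcategories, are studied in \cite{Grandis,GH,GHK}. Ziemia\'nski's stable components \cite{Z18} give finite decompositions of loop-free complexes. None of these constructions requires equivalences to be realized by flows.

The main result of \cite[Section 5]{R} says that pair components are unions of order components, and hence finite in number. For Euclidean complexes, it is shown there that the reachable pairs in a given pair of open cubes lie in one component. Actual components are determined only in examples, and an algorithmic determination is described as apparently hard. The sequel \cite{R19} concerns directed homotopy equivalences.

We use two published results as tools.
\begin{itemize}
\item For vertices $u,v$ of a pre-cubical set, $P(u,v)$ is weakly equivalent to the nerve of the category of cube chains from $u$ to $v$, naturally in bi-pointed pre-cubical sets \cite{Z20}. A cube chain is a sequence of cubes of positive dimension, each starting at the final vertex of its predecessor. Morphisms are given by subdividing cubes into chains of faces.
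\item Contractibility of finite connected simplicial complexes is undecidable. This is due to Novikov; see the appendix of \cite{Tancer}.
\end{itemize}

\subsection{Contributions}
Call a flow \emph{cellular} if it maps each open cube into itself at all times. The flows behind the finiteness theorem of \cite{R} are cellular. In Section \ref{s:cell} we single out certain coordinates of the cubes as \emph{rigid} and sort them into \emph{rigid classes}. These classes can be found in polynomial time.

\begin{theorem}\label{A}
Let $X$ be any finite pre-cubical set, let $\alpha\in\{+,-,0\}$, and let $\mc F$ be arbitrary. Two reachable pairs are connected by a zig-zag of cellular $\mc F$-psp flows of flavour $\alpha$ if and only if they lie in the same pair of open cubes and, for each rigid class separately, their coordinates in that class have the same relative order.
\end{theorem}

Let $b(n)$ be the number of ordered partitions of an $n$-element set, and $n_K(c)$ the number of coordinates of $c$ in the rigid class $K$. Order components bound the number of pair components by $\sum_{c,d}b(\dim c+\dim d)$. Theorem \ref{A} improves this to $\sum_{c,d}\prod_Kb(n_K(c)+n_K(d))$.

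For a \emph{Euclidean complex}, that is, a finite subcomplex of the cubical lattice in $\mb R^n$, we can account for all future flows. The answer uses \emph{$\mc F$-reflectors}: closure operators on the finite poset of cubes that satisfy a condition on path spaces and a local cone condition (Definition \ref{def:refl}).

\begin{theorem}\label{B}
A Euclidean complex $X$ has a largest $\mc F$-reflector $r$. Two reachable pairs lie in the same $+\mc F$-component if and only if they have the same image under $r\times r$. The category $\vec\pi_0(X;+,\mc F)_*^*$ is isomorphic to the extension category of the full subcategory of $\vec\pi_1(X)$ on the centres of the cubes fixed by $r$. If $\mc F$ is decidable, then $r$ and this category are computable. The dual statements hold for $\alpha=-$.
\end{theorem}

The hypotheses on $X$, on $\mc F$ and on $\alpha$ cannot simply be dropped.

\begin{theorem}\label{C}
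In each of the following cases, no algorithm decides whether two given reachable pairs of vertices of a given complex lie in the same $\alpha\mc F$-component:
\begin{enumerate}
\item two-dimensional finite pre-cubical sets, for any $\alpha\in\{+,-,0\}$ and any $\mc F$;
\item Euclidean complexes, for any $\alpha\in\{+,-,0\}$ and $\mc F=\mc F_\infty$;
\item Euclidean complexes, for $\alpha=0$ and any $\mc F$.
\end{enumerate}
\end{theorem}

In (3), the path components and the homology of all path spaces are computable. The undecidable question is whether a flow exists.

\section{Rigid classes and cellular flows}\label{s:cell}
\subsection{Matchings}
We first record which coordinates stay active along a d-path. This bookkeeping is close to the actions and progress functions of \cite{Z20} and to the interfaces of \cite{FJSZ}.

A \emph{direction} is a pair $(c,i)$ with $1\le i\le\dim c$. The directions are the cubes of a finite pre-cubical set $W$: the cube $(c,i)$ has dimension $\dim c-1$, and its faces come from the face maps of $c$ in the coordinates other than $i$. The vertices of $W$ are the edges of $X$.

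Inserting a parameter $s$ as the $i$-th coordinate defines a local homeomorphism $W\times(0,1)\to X$. Its fibre over $[c;x]$ is the set of directions of $c$. We call $s$ the \emph{progress}. Lifts of d-paths are unique, and progress is non-decreasing along them. Since $W$ is compact, a lift can be continued forwards until its progress tends to $1$, and backwards until it tends to $0$. A lift over a compact interval survives small perturbations of the path.

We shall modify continuous families of points by changing their progress values continuously. The modified family is continuous provided that the change tends uniformly to zero when the old progress tends to $0$ or $1$.

Let $x,y$ lie in the open cubes $c,d$, and write $x_i,y_j$ for their coordinates. The \emph{matching} of $\gamma\in P(x,y)$ is the set of all $(i,j)$ such that $\gamma$ has a lift from the direction $(c,i)$ to the direction $(d,j)$. Let $P_\mu(x,y)$ be the space of d-paths with matching $\mu$. We say that $(x,y)$ \emph{satisfies} $\mu$ if $x_i\le y_j$ for all $(i,j)\in\mu$. This is necessary for $P_\mu(x,y)\ne\emptyset$.

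\begin{lemma}\label{lem:match}
\begin{enumerate}
\item $P(x,y)$ is the topological sum of the spaces $P_\mu(x,y)$.
\item Let $x'\le x$ in $c$ and $y\le y'$ in $d$. If $(x,y)$ satisfies $\mu$, then extension by straight segments is a homotopy equivalence $P_\mu(x,y)\to P_\mu(x',y')$.
\item If $y$ is a vertex and $v$ is the final vertex of $c$, then extension $P(v,y)\to P(x,y)$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lift starting at $(c,i)$ either exists throughout, or its progress at some time exceeds all coordinates of $y$. Each alternative persists for nearby paths, in the first case with the same final direction.

(2) We truncate, as in \cite[Section 5.4]{R}. Given $\gamma\in P_\mu(x',y')$, replace the progress $s$ by $\max(s,x_i)$ on the lift starting at $(c,i)$, and by $\min(s,y_j)$ on the lift ending at $(d,j)$. If both rules concern the same lift, then $(i,j)\in\mu$, and they are compatible because $x_i\le y_j$. We obtain a continuous map to $P_\mu(x,y)$.

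Truncating an extended path gives back that path, up to constant pieces. Extending a truncated path gives a map homotopic to the identity: move the bounds linearly from $(x,y)$ to $(x',y')$.

(3) Argue in the same way, with lower bounds moving from $x_i$ to $1$.
\end{proof}

Let $M(c,d)$ be the set of matchings of d-paths between the centres of $c$ and $d$. By (2),
\begin{equation}\label{eq:match}
P_\mu(x,y)\ne\emptyset\iff\mu\in M(c,d)\text{ and }(x,y)\text{ satisfies }\mu.
\end{equation}

\subsection{Rigid classes}
\begin{definition}
A pair $(e,e')$ of edges is a \emph{doubling pair} if $M(e,e')$ contains both $\emptyset$ and $\{(1,1)\}$. Let $\sqsubseteq$ be the preorder on edges generated by
\begin{itemize}
\item $e\sqsubseteq e'$ if $e$ is a lower face of a square and $e'$ is the opposite face;
\item $e'\sqsubseteq e$ if $(e,e')$ is a doubling pair.
\end{itemize}
A \emph{rigid class} is an equivalence class of this preorder that contains a doubling pair. A direction $k$ has an initial vertex $k^-$ and a final vertex $k^+$ in $W$. It is \emph{rigid of class $K$} if both belong to $K$; so is the corresponding coordinate.
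\end{definition}

Along a d-path, consecutive open cubes are related by passing from a lower face to a cube, or from a cube to an upper face. Conversely, every such sequence is realized by joining centres. Doubling pairs can therefore be found by a reachability search among cubes with at most one marked direction. Hence rigid classes are computable in polynomial time.

The same observation, applied to $W$, shows that a d-path in $W$ from the open cube $k$ to the open cube $l$ gives $k^-\sqsubseteq l^-$ and $k^+\sqsubseteq l^+$.

\begin{lemma}\label{lem:rigid}
If $\mu,\nu\in M(c,d)$ and $(i,j)\in\mu\setminus\nu$, then $k=(c,i)$ and $l=(d,j)$ are rigid of the same class.
\end{lemma}

\begin{proof}
Take paths between the centres with matchings $\mu$ and $\nu$. Extend them by straight segments so that they run from the midpoint of $k^-$ to the midpoint of $l^+$. They show that $(k^-,l^+)$ is a doubling pair, so $l^+\sqsubseteq k^-$. The lift of the first path gives $k^-\sqsubseteq k^+\sqsubseteq l^+$ and $k^-\sqsubseteq l^-\sqsubseteq l^+$.
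\end{proof}

\subsection{Cellular psp flows}
\begin{proposition}\label{prp:cell}
A cellular flow $H$ is $\mc F$-psp if and only if, for every $t$ and every rigid class $K$, there is a strictly increasing function $h$ such that $H_t([c;x])_i=h(x_i)$ for all directions $(c,i)$ of class $K$ and all $x$.
\end{proposition}

\begin{proof}
We first extend $H$ from an open cube $(0,1)^n$ to $I^n$. At a point of $\partial I^n\times I$, the cluster set of $H$ is connected and lies in a finite fibre of $I^n\to X$. Hence it is a point, and $H$ extends continuously. By continuity in $t$, the extension preserves every open face. In particular, $f=H_t$ preserves matchings.

Suppose that $H$ is $\mc F$-psp, and let $f_e$ be the restriction of $f$ to an edge $e$. Monotonicity gives $f_e\le f_{e'}$ across a square. Let $(e,e')$ be a doubling pair and let $s>s'$. By \eqref{eq:match}, the path space from $[e;s]$ to $[e';s']$ is non-empty, and all its paths have empty matching. Since $f$ is bijective on its path components, \eqref{eq:match} forces
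\[f_e(s)>f_{e'}(s').\]
In the limit, $f_e\ge f_{e'}$. Thus $f_e$ depends only on the equivalence class of $e$, and it is strictly increasing if that class is rigid. Finally, for $k=(c,i)$ we have $f_{k^-}(x_i)\le f([c;x])_i\le f_{k^+}(x_i)$.

Conversely, assume the condition. Let $(x,y)$ be reachable, so that it satisfies some $\nu\in M(c,d)$. Suppose that $(fx,fy)$ satisfies $\mu\in M(c,d)$. For $(i,j)\in\mu\cap\nu$ we have $x_i\le y_j$, and for $(i,j)\in\mu\setminus\nu$ this follows from Lemma \ref{lem:rigid}. So the same matchings occur for $(x,y)$ and $(fx,fy)$.

Choose $x'\in c$ below the flow line of $x$, and $y'\in d$ above that of $y$. Applying $H_s$ and then extending gives a homotopy of maps $P_\mu(x,y)\to P_\mu(x',y')$. Lemma \ref{lem:match}(2) now shows that $f$ is a homotopy equivalence on each summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Necessity follows from Proposition \ref{prp:cell}. For sufficiency, we give two pairs that satisfy the condition a common image under cellular future psp flows.

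Choose $0<\delta<\frac12$ such that all their coordinates lie in $[\delta,1-\delta]$. Choose numbers $a_e\in(1-\delta,1)$ that are monotone for $\sqsubseteq$ and agree exactly on equivalent edges. For a direction $k$ put $a_k=(a_{k^-}+a_{k^+})/2$. Let $\varepsilon>0$ be smaller than all $1-a_k$ and all non-zero differences $|a_k-a_l|$.

Define continuous maps $h_k:I\to I$ that fix $0$ and $1$ and are linear on $[0,\delta]$ and on $[1-\delta,1]$. On the middle interval, let $h_k$ be the constant $a_k$ if $k$ is not rigid. If $k$ is rigid, let it be a strictly increasing map into $[a_k,a_k+\varepsilon]$ that depends only on the class. Then $h_k\ge id$. If $k$ is a lower face of $l$, or $l$ is an upper face of $k$, then $h_k\le h_l$. Indeed, either $a_k<a_l$, or the extreme vertices of $k$ are equivalent to those of $l$ and $h_k=h_l$.

Subdivide all coordinate intervals of $W$ at $\delta$ and $1-\delta$. To a vertex of this subdivision that lies in the open cube $k$ assign the function $h_k$, and interpolate multilinearly. This gives a d-map $\theta:W\times\vec I\to\vec I$. Replacing the progress of each $(w,s)$ by $\theta(w,s)$ defines a d-map $f\ge id$ on $X$ that preserves the open cubes. The faces of a rigid direction are rigid of the same class. Hence the linear flow from $id$ to $f$ is psp by Proposition \ref{prp:cell}.

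At the given points, $f([c;x])_i=h_{(c,i)}(x_i)$. Carry out the construction once for each pair. Since the relative orders agree within each rigid class, the increasing maps can be chosen so that the two images coincide.
\end{proof}

\begin{example}
Dubut's complex has two rigid classes. They contain the horizontal and the vertical edges, respectively, of $A$ and $C$. This gives the $8$ pieces of Section \ref{ss:Dubut}.
\end{example}

\section{Future components of Euclidean complexes}\label{s:eucl}
\subsection{Reflectors}
Let $X\subset\mb R^n$ be a Euclidean complex. Its d-paths are the coordinatewise non-decreasing paths. We identify open cubes with their centres, which form a finite poset $(C,\preceq)$. Let $\kappa(z)\in C$ be the open cube containing $z$.

A coordinate stays active along a d-path exactly when its initial and final values lie in the same open unit interval. So each $M(c,d)$ has at most one element, and there are no rigid classes. By Section \ref{s:cell}, all cellular flows are psp, and extensions within open cubes are homotopy equivalences on non-empty path spaces.

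A non-decreasing surjection $h:I\to I$, applied to every coordinate of every cube, induces a d-map $h_X$ \cite[Section 5.1]{R}. It is psp if $h$ preserves $(0,1)$, and future inessential if moreover $h\ge id$. A \emph{centring map} is such a psp map that sends finitely many given points to the centres of their cubes. It allows us to pass from centres to arbitrary points in statements about extensions.

Write $\mb e_k$ for the unit vectors and $\ceil c$ for the final vertex of $c$. For $c\preceq d$ in $C$,
\begin{equation}\label{eq:up}
\ceil c\preceq\ceil d,\qquad\text{and}\qquad c+\tfrac12\mb e_k\preceq d\quad\text{if }c_k\notin\mb Z\text{ and }c_k<d_k.
\end{equation}
For the first claim, apply $h_X$ with $h(s)=\min(2s,1)$ to a path from $c$ to $d$. For the second, replace the $k$-th coordinate of the path by its maximum with $c_k+\frac12$.

For a vertex $v$ and disjoint sets $A,B$ of indices, put
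\[v(A,B)=v-\tfrac12\mb e_A+\tfrac12\mb e_B,\qquad\text{where }\mb e_A=\textstyle\sum_{a\in A}\mb e_a.\]
Given $r:C\to C$, call $A$ \emph{lasting at $v$} if $v(A,\emptyset)\in C$ and $r(v(A,\emptyset))_a<v_a$ for all $a\in A$. The empty set is always lasting. For $z\in X$ we write $r(z)=r(\kappa(z))$.

\begin{definition}\label{def:refl}
An \emph{$\mc F$-reflector} is a map $r:C\to C$ with the following properties.
\begin{enumerate}
\item[(R1)] $r$ is monotone, and $c\preceq r(c)=r(r(c))$ for all $c$.
\item[(R2)] For all $c\preceq d$ there are d-paths from $c$ to $r(c)$ and from $d$ to $r(d)$ that induce $\mc F$-equivalences $P(c,d)\to P(c,r(d))\leftarrow P(r(c),r(d))$.
\item[(R3)] For each vertex $v\ne r(v)$ there is an index $\ell=\ell(v)$, contained in no lasting set at $v$, with this property: if $A$ is lasting, $\ell\notin B$ and $v(A,B)\in C$, then $v(A,B\cup\{\ell\})\in C$, and $r$ takes the same value on these two cubes.
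\end{enumerate}
\end{definition}

Taking $d=r(c)$ in (R2) shows that $P(c,r(c))$ is path-connected. Hence (R2) holds for every choice of paths. By 2-out-of-3, extension along any d-path on which $r$ is constant is an $\mc F$-equivalence on non-empty path spaces. Together with \eqref{eq:flow}, this gives:

\begin{lemma}\label{lem:psp}
If an $\mc F$-reflector is constant along all flow lines of a future flow, then that flow is $\mc F$-psp.
\end{lemma}

\subsection{From flows to reflectors}
Let $\Sigma$ be the monoid of $+\mc F$-inessential maps. For $f,g\in\Sigma$, both $f(z)$ and $g(z)$ precede $gf(z)$. So the finite set $\{\kappa(fz)\mid f\in\Sigma\}$ has a largest element, which we denote by $r_{\mc F}(z)$.

\begin{proposition}\label{prp:nec}
The map $r_{\mc F}$ is constant on open cubes and defines an $\mc F$-reflector. It satisfies $r_{\mc F}\circ f=r_{\mc F}$ for all $f\in\Sigma$.
\end{proposition}

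\begin{proof}
Write $r=r_{\mc F}$. It is monotone along d-paths, and $r\circ f=r$ since $\Sigma$ is a monoid. If $z,z'$ lie in the same open cube, then $z\preceq h_X(z')$ for some $h_X\in\Sigma$. Hence $r$ is constant on open cubes, and (R1) follows. Call a cube \emph{stable} if $r$ fixes it. Flow lines of future psp flows cannot leave a stable cube.

For (R2), choose such a flow whose end map $f$ takes the points $c$ and $d$ into the cubes $r(c)$ and $r(d)$. Put $y=fd$. Its flow line stays in one open cube, so extension along it is a homotopy equivalence. By \eqref{eq:flow} for the pair $(c,y)$, extension along $\eta_c$ is an $\mc F$-equivalence $P(fc,fy)\to P(c,fy)$. The same then holds with target $y$ in place of $fy$. Now \eqref{eq:flow} for the pair $(c,d)$ shows that $P(c,d)\to P(c,fd)$ is an $\mc F$-equivalence. A centring map gives (R2).

For (R3), let $H$ be a future psp flow that moves $v$. Choose $t$ so that $H_t(v)\ne v$ lies in $v+[0,1)^n$, and choose $\ell$ with $H_t(v)_\ell>v_\ell$. Let $A$ be lasting. Take $z$ in the open cube $v(A,\emptyset)$, so close to $v$ that
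\[H_t(z)\in v+(-1,1)^n,\qquad H_t(z)_\ell>v_\ell.\]
Since $\kappa(H_tz)\preceq r(z)$, we also have $H_t(z)_a<v_a$ for $a\in A$. In particular $\ell\notin A$.

These three open conditions remain true at a point $z'$ of the open cube $v(A,B)$ that is close enough to $z$. As $H_t(z')\ge z'$, the cube of $H_t(z')$ is $v(A,B')$ for some $B'\supset B\cup\{\ell\}$. Its face $v(A,B\cup\{\ell\})$ belongs to $C$. This face lies between $\kappa(z')$ and $\kappa(H_tz')$, so $r$ agrees on all three.
\end{proof}

\subsection{From reflectors to flows}
\begin{proposition}\label{prp:suff}
Let $r$ satisfy {\rm(R1)} and {\rm(R3)}. There is a future flow along whose flow lines $r$ is constant, and which moves some point out of every open cube $c\ne r(c)$.
\end{proposition}

Condition (R3) provides a push near each vertex, but this push need not extend continuously to $X$. We treat the vertices from the top down. The map constructed so far will always collapse the discontinuities of the next push.

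\begin{proof}
\emph{Step 1: consequences of the axioms.}
If $r$ fixes $s$, then it fixes $v=\ceil s$. Otherwise write $s=v(A,\emptyset)$. The set $A$ is lasting, so (R3) gives $v(A,\{\ell\})\preceq r(s)=s$, which is absurd.

Put $R(c)=\ceil{r(c)}$. By \eqref{eq:up} we get $r(c)\preceq r(\ceil c)\preceq r(R(c))=R(c)$, and hence $R(\ceil c)=R(c)$. Thus (R3) with $A=\emptyset$ implies, for $v\ne r(v)$ and $\ell=\ell(v)$,
\begin{equation}\label{eq:R}
R(v+\mb e_B+\mb e_\ell)=R(v+\mb e_B)\qquad\text{if }v(\emptyset,B)\in C\text{ and }\ell\notin B.
\end{equation}

For any vertex $v$ and $v(A,\emptyset)\in C$, put $J(A)=\{a\in A\mid r(v(A,\emptyset))_a<v_a\}$. If $v(A,B)\in C$ and $a\in A\setminus J(A)$, then $r(v(A,B))_a\ge v_a$ by monotonicity. Repeated use of \eqref{eq:up} gives
\begin{equation}\label{eq:J}
r(v(J(A),B))=r(v(A,B)).
\end{equation}
In particular $J(A)$ is lasting. By monotonicity it contains every lasting subset of $A$.

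\emph{Step 2: local maps.}
List the vertices $v_1,\dots,v_m$ by non-increasing coordinate sum. Put $\delta_j=2^{-j-2}$ and $\varepsilon=\delta_m$. Write $s^+=\max(s,0)$. For a vertex $v$ define $L_v:\mb R^n\to\mb R^n$ by
\[L_v(z)_a=\max(z_a,v_a)-\max_{A\ni a}u_{v,A}(z),\qquad
u_{v,A}(z)=\min\Bigl(\varepsilon,\ \min_{b\in A}(v_b-z_b)^+\Bigr).\]
Here $A$ runs through the lasting sets at $v$, and an empty maximum is $0$. The map $L_v$ is continuous and monotone, and $L_v\ge id$. It preserves $u_{v,A}$ for every lasting $A$, so it is idempotent. It maps the open cube $v(A,B)$ into $v(J(A),B)$.

Let $S_{v,k}$ replace the coordinate $z_k$ by $\max(z_k,v_k+1-\varepsilon)$. Put
\[p_v=\begin{cases}L_v&\text{if }r(v)=v,\\ S_{v,\ell(v)}\circ L_v&\text{otherwise,}\end{cases}
\qquad Q_v(\delta)=X\cap\bigl(v+[-\delta,1)^n\bigr)\quad(\delta\le\tfrac14).\]
Let $\pi_v(z,\cdot)$ run linearly from $z$ to $L_vz$ on $[0,\frac12]$, and then linearly to $p_vz$ on $[\frac12,1]$. The map $\pi_v$ is continuous and monotone in both variables. By \eqref{eq:J} and (R3), for $z\in Q_v(\delta)$ this path stays in $Q_v(\delta)$, and $r$ is constant on it.

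\emph{Step 3: the inductive claim.}
We construct $f_0=id,f_1,\dots,f_m$, each joined to the next by a future d-homotopy along which $r$ is constant. For $w\in\{v_1,\dots,v_j\}$ and $z\in Q_w(\delta_j)$ we require:
\begin{enumerate}
\item[(a)] $f_j(L_wz)=f_j(z)$;
\item[(b)] $f_j(S_{w,k}z)=f_j(z)$ whenever $z_k\ge w_k$, $S_{w,k}z\in X$ and $R(w+\mb e_k)=R(w)$.
\end{enumerate}
Assume that $f=f_{j-1}$ has been constructed. Write $v=v_j$, $\delta=\delta_j$ and $Q=Q_v(2\delta)$. We claim that
\begin{equation}\label{eq:absorb}
f(p_vz)=f(z)\qquad\text{if }z\in Q\text{ and }z_b\ge v_b+1-2\delta\text{ for some }b.
\end{equation}
The vertex $w=v+\mb e_b$ belongs to the cube of $z$ and has already been treated. The points $z$, $L_vz$ and $p_vz$ lie in $Q_w(2\delta)$.

Let $A$ be lasting at $w$ with $u_{w,A}(z)>0$, and put $A'=A\setminus\{b\}$. Then $v(A',\emptyset)\preceq w(A,\emptyset)$, since both are faces of the cube of $z$. So $A'$ is lasting at $v$, and $u_{w,A}(L_vz)=u_{w,A}(z)$. The last equation also holds if $u_{w,A}(z)=0$. Thus $L_wL_vz=L_wz$, and (a) gives $f(L_vz)=f(z)$.

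It remains to consider $S_{v,\ell}$ when $r(v)\ne v$. If $\ell=b$, it replaces $w_b-z_b$ by $\min(w_b-z_b,\varepsilon)$. This does not affect $L_w$, so (a) applies again. If $\ell\ne b$, then $S_{v,\ell}=S_{w,\ell}$. We have $L_v(z)_\ell\ge w_\ell$ because $\ell$ lies in no lasting set at $v$, and $R(w+\mb e_\ell)=R(w)$ by \eqref{eq:R}. So (b) applies, and \eqref{eq:absorb} is proved. By monotonicity, $f$ is then constant on the whole path $\pi_v(z,\cdot)$.

\emph{Step 4: the next homotopy.}
For $z\in\overline Q$ put $\tau(z)=\min\bigl(1,\,2-\max_a(v_a-z_a)^+/\delta\bigr)$. Define
\[G_t(z)=\begin{cases}f(\pi_v(z,t\tau(z)))&z\in Q,\\ f(z)&z\notin Q,\end{cases}\qquad f_j=G_1.\]
The first formula extends continuously to $\overline Q$. At a frontier point of $Q$ in $X$, either $\tau(z)=0$ or $z_b=v_b+1$ for some $b$. In both cases the formulas agree, in the second by \eqref{eq:absorb} and continuity. So $G$ is continuous. A d-path meets $Q$ in an interval, and both formulas are monotone along d-paths. Hence $G$ is a future d-homotopy. By Step 2, $r$ is constant along it.

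Let $w$ be an earlier vertex of the list. Then $w_b\ge v_b+1$ for some $b$, so \eqref{eq:absorb} gives $f_j=f$ on $Q_w(\delta)$. Thus (a) and (b) remain true at $w$.

On $Q_v(\delta)$ we have $f_j=f\circ p_v$, which gives (a) at $v$. In the situation of (b), $R(v)\ge v+\mb e_k$, so $r(v)\ne v$. Since $z_k\ge v_k$, we have $L_vS_{v,k}z=S_{v,k}L_vz$. If $k=\ell$, then $p_vS_{v,k}z=p_vz$. If $k\ne\ell$, put $w=v+\mb e_\ell$. Then
\[p_vz\in Q_w(2\delta),\qquad p_vS_{v,k}z=S_{w,k}p_vz,\qquad R(w+\mb e_k)=R(v+\mb e_k)=R(v)=R(w),\]
the last by \eqref{eq:R}. So (b) for $f$ at $w$ gives (b) for $f_j$ at $v$.

\emph{Step 5: cubes that are not fixed.}
Concatenate the homotopies. Let $c\ne r(c)$, and write $c=v(A,\emptyset)$ with $v=v_j$. Take $z\in Q_v(\delta_j)$ in the open cube $c$. If $A$ is not lasting, then $L_vz$ is outside $c$. If $A$ is lasting, then $r(v)\ne v$, since otherwise $c\preceq r(c)\preceq v$ would force $r(c)=c$. In either case $p_vz$ is outside $c$. As $z\preceq p_vz\preceq f_m(z)$, so is $f_m(z)$.
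\end{proof}

\subsection{The pair component category}
\begin{proof}[Proof of Theorem \ref{B}]
Let $r'$ be an $\mc F$-reflector. The flow of Proposition \ref{prp:suff} is psp by Lemma \ref{lem:psp}, so $r'$ fixes every stable cube. Hence $r'(c)\preceq r'(r_{\mc F}(c))=r_{\mc F}(c)$. Thus $r=r_{\mc F}$ is the largest reflector.

By Proposition \ref{prp:nec}, $r\times r$ is constant on components. Conversely, a single $f\in\Sigma$ takes any finitely many points $z$ into their cubes $r(z)$. By Theorem \ref{A}, reachable pairs in the same pair of open cubes are equivalent. This identifies the components.

Let $\mc S\subset\vec\pi_1(X)$ be the full subcategory on the stable centres. A centring map turns a class of d-paths from $x$ to $y$ into a class from $\kappa(x)$ to $\kappa(y)$. The result is independent of the choice, since centring maps form a convex set. The bijections on $\pi_0$ in (R2) turn it into a class from $r(x)$ to $r(y)$. This defines a functor $\rho:\vec\pi_1(X)\to\mc S$ that restricts to the identity on $\mc S$.

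The functor $\rho$ sends paths within a fibre of $r$ to identities. By \eqref{eq:flow}, $\rho(f\gamma)=\rho(\gamma)$ for $f\in\Sigma$. So it respects the relations recalled in Section \ref{ss:def}, and we obtain functors
\[E\mc S\longrightarrow\vec\pi_0(X;+,\mc F)_*^*\longrightarrow E\mc S\]
whose composite is the identity. The first is bijective on objects. It remains to see that its image contains every extension. Use some $f\in\Sigma$ to move the four end points into stable cubes. Then apply some $h_X\in\Sigma$ that takes the same value on each of these points as on the centre of its cube. Since $h_X$ is psp, the resulting extension is the image under $h_X$ of a morphism of $E\mc S$.

For the algorithm, test all maps $C\to C$. Conditions (R1) and (R3) are combinatorial. To test (R2), halve the mesh so that centres become vertices, and use edge paths. Extension along an edge path is induced by a bi-pointed pre-cubical map, from $X$ with a new copy of that path attached at one end, to $X$. By the cube chain theorem it is modelled by a computable map of finite complexes. The same model computes $\mc S$.
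\end{proof}

\begin{example}
On the boundary of a square, the largest reflector fixes the two extreme vertices and the two upper open edges. By (R3) the initial vertex cannot move, and by (R2) the upper edges cannot move to the final vertex. Theorem \ref{B} thus recovers the category found in \cite[Section 4.3.1]{R}.
\end{example}

\section{Undecidability}\label{s:undec}
\subsection{Matchboxes}
The following construction is modelled on the matchbox of \cite{Fahrenberg}. Let $Z$ be a one-dimensional subcomplex of a pre-cubical set $Y$. Let $w\in Z$ be a vertex with no outgoing edge in $Y$. Form $X=Y\cup(Z\times\vec I)$, identifying $Z\times\{1\}$ with $Z\subset Y$.

\begin{lemma}\label{lem:box}
Suppose that $P_Z(z,w)\to P_Y(z,w)$ is a weak homotopy equivalence for all points $z$ that reach $w$ in $Z$. Then, for each such vertex $z\ne w$, the pairs $((z,0),(w,0))$ and $((z,0),(w,1))$ lie in the same $+\mc F_\infty$-component of $X$.
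\end{lemma}

\begin{proof}
Let $\varphi:Z\to\vec I$ be the progress on edges ending at $w$, equal to $1$ at $w$, and zero elsewhere. Define a future flow by $H_t(z,s)=(z,s+t\varphi(z)(1-s))$, and by the identity on $Y$. It carries the first pair to the second.

Write $x\mapsto\bar x$ for the projection $X\to Y$. If $y\in Y$, it induces a homotopy equivalence $P_X(x,y)\to P_Y(\bar x,y)$ by \eqref{eq:flow}. If $y\notin Y$ and $x\preceq y$, it induces a homotopy equivalence $P_X(x,y)\to P_Z(\bar x,\bar y)$. The flow does not change projections. So it preserves path spaces, except possibly when $y\notin Y$ and $H_t(y)\in Y$. In that case $\bar y=w$, and the hypothesis applies.
\end{proof}

\subsection{Complexes with directed loops}
We use Turing machines on finite tapes in the following form. There are a finite alphabet, an end marker $\$$, and a finite set of states $Q=Q^{\to}\sqcup Q^{\leftarrow}$ with $Q^{\leftarrow}\ne\emptyset$. A \emph{configuration} is a word $uqv\$$, where $q\in Q$ and $u,v$ are words in the alphabet. The rules have the form
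\[qa\to a'q',\quad q\$\to q'\$\quad(q\in Q^{\to}),\qquad\qquad aq\to q'a'\quad(q\in Q^{\leftarrow}),\]
with exactly one rule for each left-hand side. A configuration is \emph{terminal} if it begins with a state in $Q^{\leftarrow}$. Every other configuration has exactly one successor, of the same length. The next lemma is of a familiar kind; compare \cite{KO}.

\begin{lemma}\label{lem:per}
It is undecidable whether such a machine has a periodic configuration.
\end{lemma}

\begin{proof}
Given an ordinary Turing machine $T$, build a machine that sweeps back and forth between two delimiters, which it never writes or erases. The other letters have two tracks, for a configuration of $T$ and for a binary counter. In each round the machine performs one step of $T$ and increments the counter. If it finds $T$ halted, it instead resets the tracks to the initial configuration of $T$ on blank tape and to zero. On overflow, lack of space, ill-formed data or reading $\$$, it enters a state that only runs to the left.

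A periodic run consists of complete rounds, and because of the counter it contains a reset. The next reset can occur only if $T$ halts on blank tape. Conversely, if $T$ halts, then a sufficiently long tape gives a periodic run.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Given a machine, let $Y$ have three vertices $L,R,w$. There is a loop at $L$ and a loop at $R$ for each letter, an edge from $L$ to $R$ for each state, and an edge $\$$ from $R$ to $w$. For each rule, attach a square whose two boundary paths are the two sides of the rule. Let $Z$ consist of the edges in $Q^{\leftarrow}$, the loops at $R$, and $\$$. The matchbox $X$ is two-dimensional. Consider the pairs
\[((L,0),(w,0))\qquad\text{and}\qquad((L,0),(w,1)).\]
Their path spaces are homotopy equivalent to $P_Z(L,w)$ and $P_Y(L,w)$.

A cube chain in $Y$ from $L$ to $w$ contains at most one square. By the cube chain theorem, $P_Y(L,w)$ is weakly equivalent to the graph of configurations and machine steps. Under this equivalence $P_Z(L,w)$ corresponds to the set of terminal configurations. Each component of the graph is finite. It is either a tree with exactly one terminal configuration, or it contains a periodic configuration and no terminal one.

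Suppose that there is no periodic configuration. Then the hypothesis of Lemma \ref{lem:box} holds at $L$. It clearly holds at $R$ and $w$, and it holds on open edges by Lemma \ref{lem:match}(3). So the two pairs lie in the same component for $\alpha=+,0$ and every $\mc F$.

Suppose that there is a periodic configuration. The difference between the $l_1$-lengths of two d-paths with common end points is the degree of the map $X\to\mb R/\mb Z$, $[c;x]\mapsto\sum x_i$, on the loop that they form. Maps homotopic to the identity preserve this degree. So, for each $k$, the number of path components whose length exceeds the minimal one by $k$ is constant on every pair component. The shortest configurations include a terminal one, while some component of the graph contains none. Hence these numbers differ for our two pairs.

Lemma \ref{lem:per} completes the proof.
\end{proof}

\subsection{A Euclidean complex with one non-trivial path space}
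Every finite complex is homotopy equivalent to a path space of a Euclidean complex \cite{Z16}. We need a realization in which all other path spaces are trivial. It uses the incidence relation between vertices and simplices, in the manner of Dowker \cite{Dowker}.

\begin{proposition}\label{prp:Y}
From a finite connected simplicial complex $K$ one can compute a subcomplex $Y\subset I^N$, $N\ge3$, with the following properties. Every point lies on a d-path from $\mb0$ to $\mb1$; the space $P(\mb0,\mb1)$ is homotopy equivalent to $K$; and every other non-empty path space is contractible.
\end{proposition}

\begin{proof}
Let $V$ be the set of vertices and $\Phi$ the set of simplices of $K$. Let $Y'$ consist of all $(x,y,z)\in I^V\times I^\Phi\times I$ such that:
\begin{enumerate}
\item[(i)] if $y\ne\mb0$ or $z>0$, then some $x_i$ equals $1$;
\item[(ii)] if $x\ne\mb1$ or $z<1$, then some $y_\varphi$ equals $0$;
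\item[(iii)] if $0<z<1$, $x_i>0$ and $y_\varphi<1$, then $i\in\varphi$.
\end{enumerate}
This is a subcomplex of the cube. Let $Y$ be the union of its d-paths from $\mb0$ to $\mb1$. By a \emph{product map} we mean a product of non-decreasing surjections $I\to I$. Product maps preserve $Y'$ and $Y$, and they can take a point to any point of its closed cube. So $Y$ is a subcomplex. Its path spaces may be computed in $Y'$.

Let $p=(x^p,y^p,z^p)\le q=(x^q,y^q,z^q)$ be points of $Y'$. To \emph{advance} a set of coordinates, let $p_s$ arise from $p$ by moving these coordinates linearly to their values at $q$. Deform a path $\gamma$ from $p$ to $q$ through the paths that run straight to $p_s$ and then follow $\max(\gamma,p_s)$. To \emph{delay} coordinates is the dual operation.

\emph{The case $z^q<1$.} Condition (ii) holds on the whole box $[p,q]$. First delay $z$, which preserves (i) and (iii). If $z^p=0$, the remaining part of the path is constrained only by (i), and we advance $x$. If $z^p>0$, it is constrained only by (iii), and we advance $y$. What remains is a path in a box contained in $Y'$, and we contract it linearly. The resulting three-segment path lies in $Y'$ for any such $p\le q$. Thus $P(p,q)$ is contractible, by a contraction that depends continuously on $q$.

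\emph{The case $z^p>0$} is dual, with the roles of $x$ and $y$ exchanged.

\emph{The case $z^p=0$ and $z^q=1$.} Cut each path at the time
\[\textstyle\int t\,z(t)(1-z(t))\,dt\Big/\int z(t)(1-z(t))\,dt.\]
This time depends continuously on the path, and $0<z<1$ there. Contracting both halves by the previous cases shows that $P(p,q)$ is homotopy equivalent to the set of possible cut points. That set is $M\times(0,1)$, where $M$ consists of all $(x,y)$ between $(x^p,y^p)$ and $(x^q,y^q)$ such that $x$ has a coordinate $1$, $y$ has a coordinate $0$, and the incidence condition in (iii) holds.

Suppose that $M\ne\emptyset$ and that $x^p$ has a coordinate $1$. Lower $x$ linearly to $x^p$. Then lower $y_\varphi$ to $y^p_\varphi$ for all $\varphi$ containing the support of $x^p$; the other $y_\varphi$ equal $1$. This contracts $M$. The dual argument applies if $y^q$ has a coordinate $0$.

Otherwise $y^p=\mb0$ and $x^q=\mb1$, by (i) and (ii). If $x^p_i>0$ for some $i$, raise $x_i$ to $1$ and contract as before. The case $y^q\ne\mb1$ is dual.

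Only $(p,q)=(\mb0,\mb1)$ remains. Cover $M$ by the subcomplexes $\{x_i=1\}$. Their intersection over a non-empty set $\sigma\subset V$ is non-empty exactly when $\sigma$ is a simplex, and then it is contractible by the same argument. The nerve theorem gives $M\simeq K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Take for $Z$ an edge path from $\mb0$ to $\mb1$ in $Y$. The matchbox is a Euclidean complex. The pair $((\mb0,0),(\mb1,0))$ has a contractible path space, and that of $((\mb0,0),(\mb1,1))$ is homotopy equivalent to $K$. By Lemma \ref{lem:box}, these pairs lie in the same $\mc F_\infty$-component, for $\alpha=+$ or $0$, exactly when $K$ is contractible. Apply Novikov's theorem.
\end{proof}

\subsection{Neutral flows}
The mere existence of a neutral flow can detect contractibility.

\begin{proposition}\label{prp:contr}
The complex $Y$ of Proposition \ref{prp:Y} has a neutral flow that fixes $\mb0$ throughout and ends at the constant map if and only if $K$ is contractible.
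\end{proposition}

\begin{proof}
Every $y\in Y$ has arbitrarily small neighbourhoods $U$, each the intersection of $Y$ with an open box, that are collapsed to $y$ by some product map $h$. Call these sets \emph{good}. The linear homotopy from $id$ to $h$ preserves $Y$ and $U$, and it fixes $\mb0$ and $\mb1$.

Suppose that $H$ is such a flow. Choose $\beta_t\in P(H_t(\mb1),\mb1)$ and consider the self-map $\Theta_t(\gamma)=H_t\gamma*\beta_t$ of $P(\mb0,\mb1)$. Its homotopy class is independent of $\beta_t$, since all non-empty path spaces are path-connected. Let $h$ collapse a good neighbourhood to $H_{t_0}(\mb1)$. For $t$ near $t_0$,
\[\Theta_t\simeq h\circ\Theta_t\simeq(\gamma\mapsto hH_t\gamma*\beta_{t_0}),\]
and the last map depends continuously on $t$. So the class of $\Theta_t$ is constant. Since $\Theta_0\simeq id$ and $\Theta_1$ is a constant map, $K$ is contractible.

Conversely, let $K$ be contractible. Use the maximum norm and put $\varepsilon=1/20$. We first construct a contraction that is almost monotone, and then correct it.

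\emph{Step 1: a family of paths.} For a good set $U$, the space $P(\mb0,U)$ of d-paths from $\mb0$ into $U$ deforms into some $P(\mb0,y)$. Hence it is contractible. The usual approximate lifting argument (compare \cite{Smale}) gives d-paths $\gamma_z$ starting at $\mb0$, continuous in $z\in Y$, with $|\gamma_z(1)-z|<\varepsilon$.

In detail, choose covers $\mc U_N,\dots,\mc U_0$ by good sets of diameter less than $\varepsilon$, such that $\mc U_k$ star-refines $\mc U_{k+1}$. Triangulate $Y$ so that every simplex lies in a member of $\mc U_0$. Construct the family skeleton by skeleton, so that each $k$-simplex and the end points of the paths over it lie in one member of $\mc U_k$. For a $(k+1)$-simplex, the simplex and these end points over its boundary lie in some $U\in\mc U_{k+1}$. The family then extends within $P(\mb0,U)$.

\emph{Step 2: an almost monotone contraction.} Choose $\lambda\ge1$ such that $|\gamma_z(s)-\gamma_{z'}(s)|<\varepsilon$ for all $s$ whenever $|z-z'|\le1/\lambda$. Let $\chi(s)=\min(1,s^+)$. Define a homotopy $u_t:Y\to\mb R^N$ from the inclusion to $\mb0$ in two stages. First move linearly from $z$ to $\gamma_z(1)$. Then follow
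\[z\longmapsto\gamma_z\bigl(\chi(\lambda(\textstyle\sum_kz_k-T))\bigr),\qquad-1\le T\le N.\]
All values lie within $\varepsilon$ of $Y$, and coordinatewise
\begin{equation}\label{eq:almost}
u_t(z)\le z+\varepsilon,\qquad\qquad u_t(z')\le u_t(z)+2\varepsilon\quad\text{if }z'\le z.
\end{equation}
Only the second inequality in the second stage needs proof. If the path parameter at $z$ is $1$, it follows from the first. If the parameter at $z'$ is $0$, it is trivial. Otherwise both coordinate sums lie in $[T,T+1/\lambda]$. Then $|z-z'|\le1/\lambda$, and the choice of $\lambda$ applies.

\emph{Step 3: the correction.} For $\Lambda\ge1$ put
\[\bar u_t(z)_k=\max_{z'\in Y}\bigl(u_t(z')_k-\Lambda\,|(z'-z)^+|\bigr).\]
This is continuous in $(z,t)$ and monotone in $z$. It starts at the inclusion and ends at $\mb0$. By \eqref{eq:almost} and compactness, $u_t\le\bar u_t\le u_t+3\varepsilon$ for all $t$ once $\Lambda$ is large.

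Let $g$ apply $s\mapsto\chi(2s-\frac12)$ to every coordinate. It sends a point within $4\varepsilon$ of $y\in Y$ into the closed cube of $y$. So $g\circ\bar u_t$ is a homotopy of d-maps $Y\to Y$ from $g$ to $\mb0$. It fixes $\mb0$ because $\bar u_t(\mb0)\le4\varepsilon$. Precede it by the linear homotopy from $id$ to $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(3)]
Let $\Gamma\subset\mb R^N$ be the boundary of the square $[-1,0]^2\times\{0\}$. It consists of two edge paths $\Gamma_1,\Gamma_2$ from $p=(-1,-1,0,\dots,0)$ to $\mb0$. Put
\[X=\bigl((\Gamma_1\cup Y)\times I\bigr)\cup\bigl(\Gamma_2\times\{1\}\bigr),\]
and name the vertices $a=(p,0)$, $b=(p,1)$, $c=(\mb0,1)$ and $d=(\mb1,1)$. Every point lies between $a$ and $d$. The past of $b$ is $B=\{p\}\times I$, and the future of $c$ is $U=Y\times\{1\}$.

A non-empty path space $P(x,y)$ is path-connected unless $x\in B$ and $y\in U$. In that case it has two components, according to whether a path runs through $\Gamma_2\times\{1\}$. If $K$ is contractible, then all components of all path spaces are contractible. We show that $(a,d)$ and $(b,d)$ lie in the same $0\mc F$-component if and only if $K$ is contractible.

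Let $K$ be contractible. First apply the flow of Proposition \ref{prp:contr} to the factor $Y$ of $Y\times I$, keeping the rest of $X$ fixed. Then parametrize $\Gamma_1$ by $u\in I$, and continue on $\Gamma_1\times I$ with
\[(u,s)\longmapsto\bigl(u(1-t(1-s)/2),\ s+t(1-s)\bigr),\qquad 0\le t\le1,\]
keeping $\Gamma_2\times\{1\}$ fixed. Each map in this flow is a d-map that preserves $B$, $U$ and their complements. The two components of a disconnected path space differ by a non-zero class in $H_1(X)$, so they have different images. Hence the flow is $\mc F_\infty$-psp. It takes both pairs to $(b,c)$.

Conversely, let $f$ be $0\mc F$-inessential. The pairs $(x,d)$ and $(a,y)$ show that $f$ preserves $B$, $U$ and their complements. Since $f$ is surjective on the path components of $P(b,c)\to P(fb,fc)$, there is a path $\gamma$ from $b$ to $c$ whose image runs through $\Gamma_2\times\{1\}$, and hence through $b$ and $c$. But $\gamma$ meets $B$ only in $b$, and $U$ only in $c$. So $f(b)=b$ and $f(c)=c$.

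If $(a,d)$ and $(b,d)$ are equivalent, some inessential $f$ must therefore send a point $x\ne b$ to $b$. Necessarily $x=(p,s)$ with $s<1$. The set $Y\times[s,1)$ lies in the future of $x$ and outside $U$. Its image lies in the future of $b$ and outside $U$, hence in $\Gamma\times\{1\}$. By continuity,
\[f(U)\subset U\cap(\Gamma\times\{1\})=\{c\}.\]
A psp flow ending at $f$ thus restricts to a neutral flow on $U\cong Y$ that fixes $c$ and ends at the constant map. By Proposition \ref{prp:contr}, $K$ is contractible. Novikov's theorem completes the proof.
\end{proof}

\section{Conclusion and future work}
\subsection{Summary}
The finiteness results of \cite{R} concern two classes of spaces: all finite pre-cubical sets, and Euclidean complexes. For both classes, Theorems \ref{B} and \ref{C} settle whether future, past and neutral components can be computed for the standard equivalence systems. The answer is positive exactly for future and past components of Euclidean complexes with respect to $\mc F_0$ or to homology with finitely generated coefficients. In every case, Theorem \ref{A} gives a computable refinement of the component decomposition, and cellular flows cannot give a coarser one.

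\subsection{Future work}
One intermediate case is not settled here: future components of loop-free complexes that are not Euclidean, for decidable $\mc F$. By Proposition \ref{prp:cell}, rigid coordinates cannot be collapsed by cellular psp flows, and they have to move in step in distant cubes. The construction in Proposition \ref{prp:suff} treats one vertex at a time and collapses coordinates. It would have to be replaced by one that moves a whole rigid class across its vertices simultaneously.

\end{document}
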